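\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\mfvs}{\mathsf{mfvs}}
\newcommand{\LP}{\mathsf{LP}}

\title{A deterministic approximation below factor 2\\ for directed feedback vertex sets in multipartite tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghorbani and Mnich recently gave a deterministic $(2+\e)$-approximation for node-weighted {\sc Directed Feedback Vertex Set} in tournaments, and Modak and Saurabh lowered the factor to~2.

We give a deterministic polynomial-time $\bigl(2-\Omega(\log\log n/\log n)\bigr)$-approximation for all semicomplete multipartite digraphs, with any number of parts. We also show that on this class the distance to factor 2 is governed by {\sc Vertex Cover}: for every fixed $\kappa>0$, a $(2-\Gamma(n))$-approximation for {\sc Vertex Cover} yields a $(2-\Omega(\Gamma(n)^{1+\kappa}))$-approximation.

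Finally, we extend the deterministic $(2+\e)$-approximation from tournaments to all digraphs of bounded independence number.
\end{abstract}

\section{Introduction}
The approximation threshold of {\sc Vertex Cover} is 2. Every smaller constant factor is hard under the Unique Games Conjecture~\cite{KR}, and $\mathsf{NP}$-hard according to a recent preprint~\cite{OpenAI}. The known algorithms save only a vanishing term, such as $\Omega(\log\log n/\log n)$~\cite{BE,MS85} or $\Omega(1/\sqrt{\log n})$~\cite{Kar}. It is natural to ask which hitting problems with larger obstructions have the same threshold.

In {\sc Directed Feedback Vertex Set} (DFVS) we are given a digraph $D$ on $n$ nodes with weights $w:V(D)\to\mathbb Q_{\ge0}$. We seek a node set that meets all directed cycles and has minimum weight $\mfvs(D,w)$. The problem is {\sc Vertex Cover}-hard already in tournaments~\cite{Spe}. There, a long line of work led to the deterministic $(2+\e)$-approximations of Ghorbani and Mnich~\cite{GM} and Li and Wu~\cite{LW}, and then to the deterministic 2-approximation of Modak and Saurabh~\cite{MoS}; see Table~\ref{tab}.

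\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Reference & digraph class & approx. factor & rand./det.\\
\midrule
Cai et al.~\cite{CDZ} & tournaments & $5/2$ & det.\\
Mnich et al.~\cite{MVV}, Aprile et al.~\cite{ADFH} & tournaments & $7/3$ & det.\\
Lokshtanov et al.~\cite{LMM} & tournaments & $2$ & rand.\\
Ghorbani, Mnich~\cite{GM}; Li, Wu~\cite{LW} & tournaments & $2+\e$ & det.\\
Modak, Saurabh~\cite{MoS} & tournaments & $2$ & det.\\
van Zuylen~\cite{vZ} & bipartite tournaments & $2$ & det.\\
\emph{This paper} & semicomplete multipartite & $2-\Omega(\frac{\log\log n}{\log n})$ & det.\\
\midrule
Gupta et al.~\cite{GMSS} & independence number $\alpha$ & $2\alpha$ & rand.\\
\emph{This paper} & independence number $\alpha$ & $2+\e$ & det.\\
\bottomrule
\end{tabular}
\caption{Polynomial-time approximations for DFVS, for fixed $\e$ and $\alpha$.\label{tab}}
\end{table}

The factor-2 algorithms for tournaments split the instance at a pivot node, which must be adjacent to all other nodes. Much less is known once arcs may be missing. In particular, we know of no earlier 2-approximation for multipartite tournaments.

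\subsection{Our contributions}
A digraph is \emph{semicomplete multipartite} if its nodes are partitioned so that two nodes are adjacent exactly when they lie in different parts. Cycles of length two, or \emph{digons}, are allowed. Tournaments and bipartite tournaments are special cases.

Our first algorithm works on a larger class. A \emph{private matching} is a family of arcs $(a_1,b_1),\dots,(a_s,b_s)$ such that $a_i\to b_j$ if and only if $i=j$. The tail of one arc may be the head of another. The \emph{width} of $D$ is the largest size of a private matching in an \emph{acyclic} induced subdigraph of $D$. Semicomplete multipartite digraphs have width at most 2. Digraphs whose non-adjacent pairs form a graph without a $K_{s,s}$ subgraph have width less than $2s$ (Lemma~\ref{lem:width}).

\begin{theorem}\label{thm:main}
For every $t$ there is $a>0$ such that node-weighted DFVS in digraphs of width at most $t$ on $n\ge3$ nodes has a deterministic polynomial-time $\bigl(2-a\frac{\ln\ln n}{\ln n}\bigr)$-approximation. In particular, this holds for tournaments and for all semicomplete multipartite digraphs.
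\end{theorem}

Any better algorithm for {\sc Vertex Cover} carries over with little loss.

\begin{theorem}\label{thm:transfer}
Fix $\kappa>0$, and let $\Gamma:\mathbb N\to(0,1]\cap\mathbb Q$ be computable in polynomial time. Suppose that node-weighted {\sc Vertex Cover} has a polynomial-time $(2-\Gamma(n))$-approximation on graphs with at most $n$ nodes. Then node-weighted DFVS in semicomplete multipartite digraphs has a polynomial-time $(2-\Omega(\Gamma(n)^{1+\kappa}))$-approximation. The reduction is deterministic.
\end{theorem}

For example, a saving of order $(\log n)^{-1/2}$, as in~\cite{Kar}, becomes one of order $(\log n)^{-1/2-\kappa/2}$.

A standard construction (cf.~\cite{Spe}) gives a converse. Order the nodes of a graph, and insert a node of prohibitive weight between any two consecutive ones. Orient the edges backward and all other pairs forward. The feedback vertex sets of this tournament that avoid the new nodes are exactly the vertex covers. So the savings achievable for the two problems agree, up to the exponent $1+\kappa$ and a doubling of $n$.

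Digraphs of bounded independence number need not have bounded width. For them we prove the following, whose case $\alpha=1$ contains the main theorem of~\cite{GM}.

\begin{theorem}\label{thm:alpha}
For all fixed $\alpha\ge1$ and $\e>0$, node-weighted DFVS in digraphs of independence number at most $\alpha$ has a deterministic polynomial-time $(2+\e)$-approximation.
\end{theorem}

The exponents of all three run times are very large constants.

\subsection{Our methodology}
We use a relaxation of Sherali--Adams type. A \emph{level-$k$ system} on $D$ gives, for each set $S$ of at most $k$ nodes, a probability distribution on the acyclic subsets of $S$. These distributions must be consistent under restriction. The systems form a polytope of size $n^{O(k)}$, and every acyclic set defines an \emph{integral} system.

Nodes in the random subset are \emph{present}. An arc is \emph{full} if both its ends are present, and \emph{empty} if neither is. We write
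\[
y_v=\Pr[v\text{ present}],\qquad x_v=1-y_v,\qquad f_e=\Pr[e\text{ full}]\enspace.
\]

Nodes with $y_v\le1/2$ can be deleted at factor 2. On the nodes with $y_v\ge1/2+\e$, all private matchings are small, and we solve the problem exactly by a variant of the dynamic program in~\cite{GM}.

\begin{theorem}\label{thm:dp}
If every private matching of $D$ has at most $s$ arcs, then a minimum-weight directed feedback vertex set of $D$ can be computed with $n^{O(s+1)}$ arithmetic operations.
\end{theorem}

Deleting the nodes in between exceeds factor 2 by an $O(\e)$ fraction of their weight. Our main structural result lets us keep a much larger fraction of them.

\begin{theorem}\label{thm:acyclic}
For all $t\ge0$ and $\kappa>0$ there are $k$ and $c>0$ with the following property. Let $(D,w)$ have width at most $t$, and let $0<\varphi\le1/(16(t+2))$. Given a level-$k$ system with $y_v\ge(1-\varphi)/2$ for all nodes and $f_e\ge\varphi$ for all arcs, one can compute in polynomial time an acyclic set of weight at least $c\varphi^\kappa w(V(D))$.
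\end{theorem}

To prove it, we order the nodes so that a full backward arc excludes the nodes between its ends, apart from a few simple sets. The values $f_e$ then grow rapidly along nested backward arcs, which limits the depth of nesting.

\subsection{Related work}
Factor 2 is also known for locally semicomplete and quasi-transitive digraphs~\cite{Mod,MoS}.

Several of our tools come from earlier work. Aprile et al.~\cite{ADFH} applied the Sherali--Adams hierarchy to tournaments, and breadth-first layers appear in~\cite{MVV,ADFH}. Covering a tournament by the triangles on the arcs of a shortest path is an idea of Klingelhoefer and Newman~\cite{KN}. Counting unions of neighborhoods through induced matchings is standard for mim-width~\cite{BV}. We also use ball growing in graphs of large odd girth~\cite{BE,MS85}, the round-or-cut method~\cite{CFLP}, Baker's shifting technique~\cite{Bak}, and a generalization of the pivot cuts of~\cite{LMM}.

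\medskip\noindent\textbf{Organization.}
Section~\ref{sec:width} collects basic facts. Sections~\ref{sec:acyclic} and~\ref{sec:dp} prove Theorems~\ref{thm:acyclic} and~\ref{thm:dp}. Sections~\ref{sec:main}, \ref{sec:transfer} and~\ref{sec:alpha} prove Theorems~\ref{thm:main}, \ref{thm:transfer} and~\ref{thm:alpha}.

\section{The width of a digraph}\label{sec:width}
Digraphs have no loops, and cycles are directed. We write $N^\pm(v)$ and $N^\pm[v]$ for open and closed neighborhoods. An \emph{induced cycle} is a minimal node set that is not acyclic; it suffices to hit these. For an arc $e=(a,b)$, define
\begin{gather*}
O(e)=V(D)\setminus(N^+(a)\cup N^-(b)),\qquad \Delta(e)=N^+(b)\cap N^-(a),\\
O_1(e)=O(e)\setminus N^-(a),\qquad O_2(e)=O(e)\setminus N^+(b)\enspace.
\end{gather*}
Each node of $\Delta(e)$ forms a triangle with $e$, and
\begin{equation}\label{eq:O}
O(e)\subseteq\Delta(e)\cup O_1(e)\cup O_2(e)\enspace.
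\end{equation}

\begin{lemma}\label{lem:width}
Let $D$ have width $t$.
\begin{itemize}
\item[\rm(i)] If $D$ is semicomplete multipartite, then $t\le2$. If any two disjoint sets of $s$ nodes are joined by an arc, then $t<2s$.
\item[\rm(ii)] Every induced cycle has at most $t+2$ nodes.
\item[\rm(iii)] If $e$ lies in no digon, then $D[O_1(e)]$ and $D[O_2(e)]$ have width at most $t-1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Index a private matching in an acyclic induced subdigraph by a topological order of its tails. For $i<j$, the node $a_i$ precedes $b_j$ and $a_i\not\to b_j$, so the two are distinct and non-adjacent. In the multipartite case, three arcs would force $b_2,a_1,b_3,a_2$ into one part, although $a_2\to b_2$. In the second case, $2s$ arcs would leave no arc between $\{a_1,\dots,a_s\}$ and $\{b_{s+1},\dots,b_{2s}\}$.

(ii) Removing a node from an induced cycle leaves an induced path, whose arcs form a private matching.

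(iii) Let $e=(a,b)$. No arc goes from $O_1(e)$ to $\{a,b\}$, and none goes from $\{a,b\}$ to $O_2(e)$. So an acyclic subset of $O_i(e)$ stays acyclic when $a$ and $b$ are added. By the definition of $O(e)$, the arc $e$ extends each of its private matchings.
\end{proof}

We use the next observation twice. Let $G$ be strongly connected with at least two nodes. Let $v_0,\dots,v_R$ be a shortest walk with $R\ge1$ between two given, possibly equal, nodes. \emph{Layer}~$j$ is the set of nodes at distance $j$ from $v_0$. The \emph{range} of the layers $j,\dots,j'$ is the interval $[i^-,i^+]$, where
\[
i^-=\min\{\max\{j-2,0\},R-1\},\qquad i^+=\min\{j'+2,R\}\enspace.
\]

\begin{lemma}\label{lem:layers}
We have $1\le i^+-i^-\le j'-j+4$. Let $p$ lie in one of the layers $j,\dots,j'$. If $i^->0$, then $p\notin N_G^+[v_{i^-}]$. If $i^+<R$, then $p\notin N_G^-[v_{i^+}]$.
\end{lemma}
\begin{proof}
The inequalities are immediate. For $i<R$, the node $v_i$ lies in layer $i$. An arc raises the layer by at most one. Finally, $i^->0$ implies $i^-\le j-2$, and $i^+<R$ implies $i^+=j'+2$.
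\end{proof}

\section{Large acyclic sets from balanced systems}\label{sec:acyclic}
In this section $D$ has width at most $t$, $\delta=1/(8(t+2))$, and $0<\varphi\le\delta/2$. We are given a system of sufficiently large constant level $k$ that is \emph{$\varphi$-balanced}, meaning that $y_v\ge(1-\varphi)/2$ for all~$v$. Every arc $e=(a,b)$ then satisfies
\begin{equation}\label{eq:empty}
\Pr[e\text{ empty}]=1-y_a-y_b+f_e\le f_e+\varphi\enspace.
\end{equation}
Call $e$ \emph{rare} if $f_e<\delta$, and \emph{frequent} otherwise. Arcs in digons have $f_e=0$. Let $P(v)$ be the set of nodes joined to $v$ by a rare arc, in either direction. A \emph{basic set} is a subset of one of the following:
\begin{itemize}
\item[(a)] $P(v)$, for a node $v$;
\item[(b)] $O_1(e)$ or $O_2(e)$, for an arc $e$ in no digon;
\item[(c)] $\Delta(e)$, for a frequent arc $e$.
\end{itemize}

\begin{lemma}\label{lem:basic}
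Each set $P(v)$ is acyclic. If $e$ is frequent, then $D[\Delta(e)]$ has a level-$(k-2)$ system with $y'_p\ge y_p/(1-\delta)\ge1/2+\delta/4$ for all nodes $p$, and hence $f'_g\ge\delta/2$ for all arcs $g$.
\end{lemma}
\begin{proof}
Suppose that $P(v)$ contains an induced cycle $C$. Some node of $C$ is always absent. By~\eqref{eq:empty} and Lemma~\ref{lem:width}(ii),
\[
x_v\le\sum_{p\in C}\Pr[p\text{ and }v\text{ absent}]\le(t+2)\cdot\tfrac32\delta=\tfrac3{16}\enspace.
\]
Thus $y_p\le x_v+\delta\le1/4$ for $p\in C$, a contradiction.

For the second claim, let $p\in\Delta(e)$. This node is absent whenever $e$ is full, so $f_e\le x_p<1$. Conditioning on $e$ not being full gives $y'_p=y_p/(1-f_e)$. The bound follows from $(1-\delta/2)/(1-\delta)\ge1+\delta/2$.
\end{proof}

\subsection{Ordering the nodes}
Given a linear order, an arc is \emph{backward} if its head precedes its tail. Its two ends are then \emph{backward neighbors} of each other.

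\begin{lemma}\label{lem:order}
In polynomial time one can find a linearly ordered set $X\subseteq V(D)$ with $w(X)\ge w(V(D))/4$ and, for each $v\in X$, a cover of its backward neighbors in $X$ by at most $52$ basic sets.
\end{lemma}
\begin{proof}
Let $G$ be the spanning subdigraph of frequent arcs. It has no digons. By weighted averaging, every non-empty node set $W$ contains a node whose out-neighbors in $G[W]$ weigh at most $w(W)/2$. The same holds for in-neighbors.

Put the one-node strong components of $G$ into $X$. For any other strong component $W$, choose $v_0\in W$ and then $u\in W\setminus N_G^+(v_0)$ so that
\[
W'=W\setminus(N_G^+(v_0)\cup N_G^-(u))
\]
weighs at least $w(W)/4$. Put $W'$ into $X$. Take a shortest non-empty walk $v_0,\dots,v_R=u$ in $G[W]$, and the corresponding layers. Order the components topologically, and order each $W'$ by decreasing layer.

Consider one layer, with range $[i^-,i^+]$. Let $p\in W'$ lie in this layer and in none of the at most five sets $P(v_i)$ with $i^-\le i\le i^+$. All arcs between $p$ and these nodes $v_i$ are frequent, so they lie in no digon. By Lemma~\ref{lem:layers} and the choice of $W'$, we have $v_{i^-}\not\to p$ and $p\not\to v_{i^+}$. Let $i<i^+$ be the largest index in the range with $v_i\not\to p$. Then $p\not\to v_{i+1}$, so $p\in O((v_i,v_{i+1}))$. By~\eqref{eq:O}, the part of $W'$ in this layer is covered by $5+4\cdot3=17$ basic sets.

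A frequent backward arc lies inside one component, and its ends are in equal or consecutive layers. So the backward neighbors of $v$ lie in three layers and in $P(v)$.
\end{proof}

Identify $X$ with $\{1,\dots,|X|\}$. The \emph{span} of a backward arc $e=(a,b)$ is the real interval $[b,a]$. If $e$ lies in no digon, let $B(e)$ consist of $O_1(e)$, $O_2(e)$ and the backward neighbors of $a$ and of $b$. Then $B(e)$ contains $a$ and $b$, and it is a union of at most $106$ basic sets. By~\eqref{eq:O},
\begin{equation}\label{eq:span}
\text{every node of $X\setminus B(e)$ in the span of $e$ belongs to $\Delta(e)$.}
\end{equation}

\subsection{Removing backward arcs}
\begin{lemma}\label{lem:step}
Suppose that in every basic set $S$ we can find an acyclic subset of weight at least $\rho w(S)$ in polynomial time. Let $q\ge1$ be an integer with $2q+2\le k$, and let $\psi\ge\varphi$. Let $Y\subseteq X$ be such that $f_e\ge\psi$ for all backward arcs $e$ of $D[Y]$. Then in polynomial time we can find either
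\begin{itemize}
\item[\rm(i)] an acyclic set of weight at least $\rho w(Y)/(1272q)$, or
\item[\rm(ii)] a set $Y'\subseteq Y$ with $w(Y')\ge w(Y)/26$ such that $f_g\ge q\psi/2$ for all backward arcs $g$ of $D[Y']$.
\end{itemize}
\end{lemma}
\begin{proof}
Set $Y_0=Y$ and perform rounds $i=1,\dots,2q$. In round $i$, consider the spans of the backward arcs of $D[Y_{i-1}]$. Choose a smallest family $E_i$ of such arcs whose spans are inclusion-maximal and cover the union of all spans. It can be found greedily. Let $M_i$ be the set of nodes of $Y_{i-1}$ that lie both in $B(e)$ and in the span of $e$, for some $e\in E_i$. Set $Y_i=Y_{i-1}\setminus M_i$.

Number $E_i$ from left to right. We claim:
\begin{itemize}
\item[$(*)$] The span of a backward arc of $D[Y_{i-1}]$ does not meet the spans of two members of $E_i$ whose numbers differ by three or more.
\end{itemize}
Otherwise, one maximal span could replace the two or more members between them.

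\emph{Case 1: $w(Y_{2q})<w(Y)/2$.} Some $M_i$ weighs at least $w(Y)/(4q)$. Assign each of its nodes to one arc of $E_i$ that caused its removal. Keep the residue class modulo 3 of arc numbers that receives the most weight. Among the nodes assigned to each kept arc, find an acyclic subset with a $\rho/106$ fraction of their weight. By $(*)$, the kept spans are disjoint and no backward arc joins two of these subsets. Their union is therefore acyclic, and (i) holds.

\emph{Case 2: $w(Y_{2q})\ge w(Y)/2$.} Let $h_i(v)$ count the ends of arcs of $E_i$ that precede $v$, and let $h=\sum_ih_i$. Partition $Y_{2q}$ by the value of $\lfloor h(v)/q\rfloor$ modulo 13, and let $Y'$ be the heaviest class.

Let $g=(a,b)$ be a backward arc of $D[Y']$. By $(*)$, we have $0\le h_i(a)-h_i(b)\le6$ for all $i$. Hence $\lfloor h(a)/q\rfloor$ and $\lfloor h(b)/q\rfloor$ differ by at most 12, and so they are equal. Thus $h(a)-h(b)<q$, and there are $q$ rounds $i$ with $h_i(a)=h_i(b)$. In such a round, no arc of $E_i$ has an end in the span of $g$; note that $a,b\notin M_i$. So the span of some $e_i\in E_i$ contains that of $g$. By~\eqref{eq:span}, $a,b\in\Delta(e_i)$. Hence $g$ is empty whenever $e_i$ is full.

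Take two of these arcs, $e_i$ and $e_j$ with $i<j$. Their spans intersect, and that of $e_i$ was maximal in round $i$. So an end of $e_j$ lies in the span of $e_i$. This end survived round $i$, so it belongs to $\Delta(e_i)$. Thus $e_i$ and $e_j$ are never full together. In the distribution on the at most $2q+2$ nodes involved, we obtain from~\eqref{eq:empty} that
\[
q\psi\le\sum_if_{e_i}\le\Pr[g\text{ empty}]\le f_g+\varphi\le2f_g\enspace.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:acyclic}]
We use induction on $t$, for all $\kappa$ at once. There are no digons, so for $t=0$ there are no arcs. For $t\ge1$, we use a second induction on the least $j\ge0$ such that $y_v>(1-\delta)^j$ for all $v$. This number is bounded in terms of $t$, and $j=0$ means that $D$ has no nodes.

Every basic set contains a computable acyclic subset with a fraction $\rho=c_1\varphi^{\kappa/2}$ of its weight, for a constant $c_1\in(0,1]$. For type (a) this is Lemma~\ref{lem:basic}. For type (b), use Lemma~\ref{lem:width}(iii) and the first induction with $\kappa/2$. For type (c), apply the second induction to the system of Lemma~\ref{lem:basic}, with $\delta/2$ in place of $\varphi$.

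Choose $q\ge2\cdot26^{2/\kappa}$. Starting from $Y=X$ and $\psi=\varphi$, apply Lemma~\ref{lem:step} repeatedly. Stop when outcome (i) occurs or when $\psi>1$. In the latter case no backward arc remains, so the current set is acyclic. Outcome (ii) occurs at most $1+\log(1/\varphi)/\log(q/2)$ times. Hence the current set always weighs at least $\varphi^{\kappa/2}w(X)/26$. In both cases we obtain an acyclic set of weight $\Omega(\varphi^\kappa w(V(D)))$.

The recursion has constant depth, and each call makes polynomially many further calls. So a constant level $k$ suffices, and the run time is polynomial.
\end{proof}

\section{A dynamic programming algorithm for digraphs with small private matchings}\label{sec:dp}
\begin{proof}[\bf Proof of Theorem~\ref{thm:dp}]
The \emph{states} are the sets $\bigcup_{v\in U}N^-(v)$ with $U\subseteq V(D)$. If $U$ is minimal for its state, then each $v\in U$ has an in-neighbor that points to no other node of $U$. These arcs form a private matching, so $|U|\le s$. We can therefore list all states, and there are at most $(n+1)^s$ of them.

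For a state $K$, let $C(K)=\{v:N^-(v)\subseteq K\}$. A chain of states $K_1\subsetneq\dots\subsetneq K_m$ defines the disjoint sets
\[
U_1=C(K_1)\setminus K_1,\qquad U_i=C(K_i)\setminus(K_i\cup C(K_{i-1}))\quad(i\ge2)\enspace.
\]
The in-neighbors of $U_i$ lie in $K_i$, which is disjoint from $U_j$ for all $j\ge i$. Hence $\bigcup_iU_i$ is acyclic.

Conversely, let $u_1,\dots,u_r$ be an acyclic set in topological order. Consider the chain of the states $N^-(u_1)\cup\dots\cup N^-(u_j)$, without repetitions. The first state $K$ with $u_j\in C(K)$ is contained in $N^-(u_1)\cup\dots\cup N^-(u_j)$, so $u_j\notin K$. Thus every $u_j$ lies in $\bigcup_iU_i$.

Since $w(U_i)$ depends only on $K_{i-1}$ and $K_i$, a best chain is a longest path in an acyclic digraph on the states. It gives a maximum-weight acyclic set, and we return the complement.
\end{proof}

\section{A deterministic approximation algorithm below factor 2}\label{sec:main}
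\subsection{Algorithm description}
Fix $t$, and let $\delta=1/(8(t+2))$. Let $c_0$ be the constant of Theorem~\ref{thm:acyclic} for $\kappa=1/2$. Fix a positive rational $\e_0\le\min\{\delta/4,(c_0/32)^2\}$, and then a sufficiently large constant level $k$.

We aim for factor $2-\gamma$, where $0<\gamma\le\e_0/2$ is rational. Given a level-$k$ system, put $\eta_v=y_v-1/2$ and
\[
S=\{v:\eta_v\ge\e_0\},\qquad M=\{v:-\gamma\le\eta_v<\e_0\},\qquad M_s=\{v\in M:\eta_v\ge s\}\enspace.
\]
Every arc $e=(a,b)$ has $f_e\ge\eta_a+\eta_b$. So for $0<s\le\e_0$, Theorem~\ref{thm:acyclic} applies to $D[M_s]$ with $\varphi=2s$.

A \emph{seed} is an acyclic set $I_0\subseteq M$ with $w(I_0)\ge16\gamma w(M)$. A \emph{cut} is a linear inequality that holds for all integral systems and fails for the given one. Its encoding length must be polynomial in that of $(D,w)$.

\begin{algorithm}[h]
\caption{Rounding a system}\label{alg}
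\begin{algorithmic}[1]
\Require A level-$k$ system on $(D,w)$ and a seed $I_0$.
\Ensure A cut, or a directed feedback vertex set.
\For{each positive $s\in\{\eta_v:v\in M\}$}
\State Find an acyclic set $I_s\subseteq M_s$ with $w(I_s)\ge c_0\sqrt s\,w(M_s)$, by Theorem~\ref{thm:acyclic}.
\EndFor
\State Let $I$ be the heaviest of $I_0$ and the sets $I_s$, and let $Q\gets S\cup I$.
\State Find a minimum-weight directed feedback vertex set $F_Q$ of $D[Q]$, by Theorem~\ref{thm:dp}.
\If{$\sum_{v\in Q}w(v)x_v<w(F_Q)$}
\State \Return the cut $\sum_{v\in Q}w(v)x_v\ge w(F_Q)$.
\EndIf
\State \Return $F=(V(D)\setminus Q)\cup F_Q$.
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm analysis}
\begin{lemma}\label{lem:round}
Algorithm~\ref{alg} runs in polynomial time. If it returns $F$, then $w(F)\le(2-\gamma)\sum_vw(v)x_v$.
\end{lemma}
\begin{proof}
Consider a private matching of $D[Q]$. At most $t$ of its arcs lie inside the acyclic set $I$. Every other arc has $f_e\ge\e_0-\gamma\ge\e_0/2$. Suppose there were $m=\lfloor2t/\e_0\rfloor+1$ such arcs; we may assume $k\ge2m$. In the distribution on their ends, the expected number of full ones would exceed $t$. This contradicts the width bound. So the matching has fewer than $m+t$ arcs, and the run time is polynomial.

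If $F$ is returned, then
\[
(2-\gamma)\sum_vw(v)x_v-w(F)\ge\sum_{v\notin Q}w(v)\bigl((2-\gamma)x_v-1\bigr)+(1-\gamma)\sum_{v\in Q}w(v)x_v\enspace.
\]
For $v\notin S\cup M$ we have $x_v>1/2+\gamma$, so $(2-\gamma)x_v\ge1$. For $v\in M$ we have $(2-\gamma)x_v-1\ge-2(\eta_v+\gamma)$ and $\eta_v+\gamma\ge0$. For $v\in I$ we have $(1-\gamma)x_v\ge1/4$. So the right-hand side is at least $w(I)/4-2\sum_{v\in M}w(v)(\eta_v+\gamma)$.

By the choice of $I$, we have $w(I)\ge c_0\sqrt s\,w(M_s)$ for all $s>0$. Therefore
\[
\sum_{v\in M}w(v)(\eta_v+\gamma)\le\gamma w(M)+\int_0^{\e_0}w(M_s)\,ds\le\frac{w(I)}{16}+\frac{2\sqrt{\e_0}}{c_0}\,w(I)\le\frac{w(I)}8\enspace.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ellipsoid}
Suppose that, for every level-$k$ system, a seed or a cut can be found in polynomial time. Then a $(2-\gamma)$-approximate solution can be found in polynomial time.
\end{lemma}
\begin{proof}
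Scale the weights to integers. For an integer $\tau$, let $\mathcal P_\tau$ be the polytope of level-$k$ systems that satisfy $\sum_vw(v)x_v\le\tau$ and all cuts that our routines can return. Its inequalities have polynomial encoding length. Given a separation oracle for such a polytope, the ellipsoid method finds a point in it or certifies emptiness in polynomial time~\cite[Theorem~6.4.1]{GLS}.

At each queried or returned point, check the explicit constraints, ask for a seed, and run Algorithm~\ref{alg}. This gives either a violated inequality or a solution of weight at most $(2-\gamma)\tau$. In the latter case, stop with success. If $\tau\ge\mfvs(D,w)$, then $\mathcal P_\tau$ contains an integral system, so the run succeeds. Binary search finds a successful $\tau\ge0$ such that $\tau=0$ or the run for $\tau-1$ fails. Then $\tau\le\mfvs(D,w)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
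Let $a>0$ be a sufficiently small constant. Choose a rational $\gamma$ between $a\ln\ln n/\ln n$ and twice that value, and let $\varphi=2\gamma$. By Lemma~\ref{lem:ellipsoid}, it suffices to find a seed.

The system is $\varphi$-balanced on $M$. Let $H$ be the undirected graph on $M$ formed by the arcs with $f_e<\varphi$. By~\eqref{eq:empty}, such an arc is full or empty with probability less than $3\varphi$. Let $u_0,\dots,u_L=u_0$ be an odd cycle of $H$, and let $\chi_i$ indicate that $u_i$ is present. Using the distributions on $\{u_0,u_{i-1},u_i\}$, induction gives $\Pr[\chi_i\not\equiv\chi_0+i\pmod2]<3\varphi i$ for $i\ge1$. For $i=L$ this probability is 1. So $L>1/(3\varphi)\ge2r+1$, where $r=\lfloor1/(9\varphi)\rfloor\ge1/(36\gamma)$.

Run a breadth-first search in $H$ from a heaviest node. Its layers $0,\dots,r$ are independent sets. For some $i<r$, the ball of radius $i+1$ weighs at most $n^{1/r}$ times as much as the ball of radius~$i$. Keep the even or the odd layers of the smaller ball, whichever weigh more. Remove the larger ball and repeat. This gives an independent set $J$ of $H$ with $w(J)\ge w(M)/(2n^{1/r})$. Moreover,
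\[
n^{1/r}\le(\ln n)^{72a}\le(\ln n)^{1/8}\le\gamma^{-1/4}\enspace.
\]
All arcs of $D[J]$ have $f_e\ge\varphi$. Theorem~\ref{thm:acyclic} with $\kappa=1/4$ gives an acyclic set of weight at least $c\sqrt\gamma\,w(M)$, where $c>0$ depends only on $t$. Since $\gamma\le2a$, this is a seed when $a$ is small enough.
\end{proof}

\section{Improving the factor by a reduction to vertex cover}\label{sec:transfer}
We now find the seed with a {\sc Vertex Cover} algorithm. The graph $H$ of the previous proof comes with no guarantee of a large independent set, so we construct another graph.

\begin{proof}[\bf Proof of Theorem~\ref{thm:transfer}]
Let $t=2$, $\Gamma=\Gamma(n)$ and $\kappa'=\kappa/(1+\kappa)$. For a sufficiently small constant $a>0$, choose a rational $\gamma$ between $a\Gamma^{1+\kappa}$ and twice that value. Let $\varphi=2\gamma$. By Lemma~\ref{lem:ellipsoid}, it suffices to find a seed or a cut. The implicit constants below do not depend on $a$.

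Apply Lemma~\ref{lem:order} to the $\varphi$-balanced system on $D[M]$, and let $X$ be the resulting ordered set. A basic set of type (b) lies in a single part of $D$, so it is acyclic. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:acyclic}, every basic set therefore has a computable acyclic subset with a constant fraction of its weight. The same follows for every subset of a set $B(e)$.

Call an arc $g$ \emph{tight} if $f_g<\varphi$. Call an interval $Z$ of $X$ \emph{rich} if there is a probability distribution $\pi$ on the tight arcs of $D[Z]$ such that, for every set $B(e)$, the arcs with an end in $B(e)$ have probability at most $1/2$. A linear program decides this and finds $\pi$.

We claim that if $Z$ is not rich, then every $J\subseteq Z$ has a computable acyclic subset of weight $\Omega(\varphi^{\kappa'}w(J))$. If $Z$ contains no tight arc, this is Theorem~\ref{thm:acyclic}. Otherwise, linear programming duality gives a random set $B(e)$ that meets each tight arc of $D[Z]$ with probability more than $1/2$. The set $Z^\circ$ of nodes of $Z$ covered with probability at least $1/4$ then meets all these arcs. So Theorem~\ref{thm:acyclic} applies to $J\setminus Z^\circ$, and some $B(e)$ contains a quarter of the weight of $J\cap Z^\circ$. This proves the claim.

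Partition $X$ into intervals $Z_1,\dots,Z_m$ by repeatedly removing a shortest rich prefix. The last interval $Z_m$ is not rich and may be empty. Let $\pi_i$ witness that $Z_i$ is rich, for $i<m$. Each such $Z_i$ is a non-rich interval plus one node, so the claim holds for all $Z_i$.

Let $H$ be the undirected graph on $X$ formed by the backward arcs from $Z_j$ to $Z_i$ with $j\ge i+2$. Consider the linear function
\[
\Phi=\sum_{v\in X}w(v)x_v+2\sum_{i<m}w(Z_{i+1})\sum_g\pi_i(g)\Pr[g\text{ empty}]\enspace.
\]
For every integral system, $H$ has a vertex cover of weight at most $\Phi$. Indeed, suppose that a full arc $e$ of $H$ has its tail in $Z_{i+1}$. Then $e$ lies in no digon, and its span contains $Z_i$. By~\eqref{eq:span}, the empty arcs have $\pi_i$-probability at least $1/2$. So the second sum pays for all such intervals $Z_{i+1}$. Together with the absent nodes, they cover $H$.

Run the assumed algorithm on $(H,w)$ to get a cover $C$. All integral systems satisfy $(2-\Gamma)\Phi\ge w(C)$. If the given system does not, we have a cut. Otherwise, we use that $\Phi\le(1/2+9\gamma)w(X)$ by~\eqref{eq:empty}. As $\gamma\le\Gamma/72$, this gives
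\[
w(X\setminus C)\ge(\Gamma/2-18\gamma)\,w(X)\ge\Gamma w(M)/16\enspace.
\]
Apply the claim to the sets $Z_i\setminus C$, for all even $i$ or for all odd $i$, whichever weigh more. No backward arc joins two of these sets. So the union of the resulting sets is acyclic, and it weighs $\Omega(\Gamma\gamma^{\kappa'}w(M))$. Since $\gamma^{1-\kappa'}\le(2a)^{1/(1+\kappa)}\Gamma$, it is a seed when $a$ is small enough.
\end{proof}

\section{A deterministic $(2+\e)$-approximation for digraphs of bounded independence number}\label{sec:alpha}
Let $D$ have independence number at most $\alpha$. Its induced cycles have at most $\ell=2\alpha+1$ nodes.

We extend the systems by giving each present node $v$ a \emph{label} $L_v$. A label is a set $N^-[K]=\bigcup_{u\in K}N^-[u]$ with $|K|\le\alpha$. In every outcome, all present nodes $v,a,b$ must satisfy
\begin{equation}\label{eq:label}
v\in L_v,\qquad v\to b\ \Rightarrow\ b\notin L_v,\qquad(a\to b\text{ and }b\in L_v)\ \Rightarrow\ a\in L_v\enspace.
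\end{equation}
Every acyclic set $U$ has such labels. To see this, scan the nodes that reach $v$ in $D[U]$ in reverse topological order. Add a node to $K$ if it has no out-neighbor in $K$. Then $K$ is independent, and $N^-[K]\cap U$ is exactly the set of scanned nodes.

So for constant $k$ we can compute a labelled level-$k$ system with $\LP:=\sum_vw(v)x_v\le\mfvs(D,w)$. We first describe a randomized rounding.

\subsection{Algorithm description}
A \emph{task} consists of a node set, a labelled system on it, and a \emph{rank} that bounds its independence number from above. The \emph{mass} of a set $Z$ in a task is $\mu(Z)=\sum_{v\in Z}w(v)x_v$. We start with one task on $V(D)$, of rank $\alpha$. The tasks remain disjoint, and every induced cycle will contain a deleted node or lie inside one task.

The parameters are small positive rationals $\sigma,\lambda$ and large integers $m,p,T$, with $p\ge32\alpha^2\ell^2$. We set $k=T(p+4)+\ell$. In each of $T$ rounds, every task is processed as follows.

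\paragraph{Step 1: absorption.} Delete the nodes with $x_v\ge1/2-\sigma$, and call them \emph{absorbed}. Every remaining arc has $f_e\ge2\sigma$. One-node strong components leave the process without being deleted. Every other strong component $W$ goes to Step 2.

\paragraph{Step 2: bands.} By the Motzkin--Straus theorem~\cite{MoSt}, any non-negative weights in a graph of independence number at most $\alpha$ satisfy $\sum_v\mu_v^2+2\sum_{uv\in E}\mu_u\mu_v\ge(\sum_v\mu_v)^2/\alpha$. Hence in every non-empty node set, the closed in-neighborhood of some member holds a $1/(2\alpha)$ fraction of the mass. The same is true for out-neighborhoods. So we can choose $v_0,u\in W$ such that the \emph{core} $W\cap N^-[v_0]\cap N^+[u]$ has mass at least $\mu(W)/(4\alpha^2)$. Take a shortest non-empty walk $v_0,\dots,v_R=u$ in $D[W]$, and the corresponding layers.

An induced cycle occupies at most $\ell$ consecutive layers, and it contains a node with $x_v\ge1/\ell$. Place a boundary after every $p$-th layer. Delete the nodes with $x_v\ge1/\ell$ in the $\ell$ layers on either side of each boundary. For the best of the $p$ offsets, they weigh at most $2\ell^2\mu(W)/p$. The boundaries divide the remaining nodes into \emph{bands}, and each surviving induced cycle lies in one band.

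A band is \emph{active} if at least a $1/(8\alpha^2)$ fraction of its mass lies in the core. The other bands become tasks with unchanged system and rank. They hold core mass at most $\mu(W)/(8\alpha^2)$, and the deleted nodes have mass at most $\mu(W)/(16\alpha^2)$. Therefore
\begin{equation}\label{eq:active}
\text{the active bands have total mass at least }\mu(W)/(16\alpha^2)\enspace.
\end{equation}

\paragraph{Step 3: conditioning or splitting.} Let $Z$ be an active band. Let $\omega$ be the random outcome, including labels, on the at most $p+4$ nodes $v_i$ with $i$ in the range of $Z$. Write $x^\omega$ for the values conditioned on $\omega$. Put $Z_\omega=\{z\in Z:x_z^\omega\ge1/2\}$.

If $\mathbb E\,w(Z_\omega)\ge\lambda\mu(Z)$, we \emph{condition}. We sample $\omega$ and absorb $Z_\omega$. Then $Z\setminus Z_\omega$ becomes a task with the conditioned system and the same rank.

Otherwise we \emph{split}. Divide $Z$ into \emph{strips} of at most $m$ layers as in Step 2, deleting weight at most $2\ell^2\mu(Z)/m$. Let $Y$ be a strip with range $[i^-,i^+]$, which is contained in the range of $Z$. For each $i$ with $i^-\le i<i^+$, the arc $(v_i,v_{i+1})$ is full with probability at least $2\sigma$. So it is full in some outcome $\omega_i$ of positive probability with
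\[
w(Y\cap Z_{\omega_i})\le\mathbb E\,w(Y\cap Z_\omega)/(2\sigma)\enspace.
\]
Delete all the sets $Y\cap Z_{\omega_i}$, and let $L^i$ be the label of $v_i$ in $\omega_i$. Put each remaining node $z\in Y$ into the class $Y_i$, where $i$ is the least index with $z\notin L^i$, or $i=i^+$ if there is none. Each non-empty class becomes a task with the \emph{unconditioned} system. Its rank is lowered by one if $0<i<R$.

\subsection{Algorithm analysis}
\begin{lemma}\label{lem:split}
Splitting $Z$ deletes weight at most $\xi\mu(Z)$, where $\xi=2\ell^2/m+(m+3)\lambda/(2\sigma)$. Every surviving induced cycle lies in one class, and the new ranks are valid. Every core node of $Z$ is deleted or has its rank lowered.
\end{lemma}
\begin{proof}
A strip uses at most $m+3$ outcomes, which gives the bound on the weight.

The surviving nodes of a strip $Y$ have $x_z^{\omega_i}<1/2$. So given $\omega_i$, any one or two of them are present with positive probability. By~\eqref{eq:label}, no arc between surviving nodes enters $L^i$. Hence the class index never increases along an arc, and each cycle in $Y$ stays in one class.

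Also by~\eqref{eq:label}, the surviving nodes in $N^-[v_i]$ belong to $L^i$, and those in $N^+[v_{i+1}]$ do not. Thus $Y_i$ avoids $N^-[v_i]$ if $i<i^+$, and it avoids $N^+[v_i]$ if $i>i^-$. In particular, the classes $Y_0$ and $Y_R$ contain no core node. For $0<i<R$, Lemma~\ref{lem:layers} covers the remaining cases $i=i^\pm$, so $Y_i$ avoids both closed neighborhoods of $v_i$. Then $v_i\in W$ extends every independent set of $Y_i$, and the lower rank is valid.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:alpha}]
Each round uses at most $p+4$ levels, so at least $\ell$ levels always remain. After round $T$, delete from each task all nodes with $x_v\ge1/\ell$. The deleted nodes now meet all induced cycles. We bound their expected weight.

Conditioning preserves mass in expectation, and no step creates mass. So the expected mass of the absorbed nodes, measured when they are absorbed, is at most $\LP$. Their expected weight is at most $\LP/(1/2-\sigma)$.

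Conditioning a band $Z$ absorbs expected mass at least $\lambda\mu(Z)/2$. Summed over all rounds, the conditioned bands therefore have expected mass at most $2\LP/\lambda$.

Next consider the sum over all tasks of rank times mass. It starts at $\alpha\LP$ and does not increase in expectation. By Lemma~\ref{lem:split}, splitting $Z$ lowers it by at least $\mu(Z)/(8\alpha^2)$. So the split bands have expected total mass at most $8\alpha^3\LP$.

By~\eqref{eq:active}, the components that enter Step 2 have expected total mass at most $\Lambda\cdot\LP$, where $\Lambda=16\alpha^2(2/\lambda+8\alpha^3)$. Some round contributes at most a $1/T$ fraction of this bound. Hence the expected mass left after round $T$ is at most $\Lambda\cdot\LP/T$. Altogether, the expected deleted weight is at most
\[
\left(\frac1{1/2-\sigma}+8\alpha^3\xi+\frac{2\ell^2\Lambda}p+\frac{\ell\Lambda}T\right)\LP\enspace.
\]
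Choose $\sigma$, $m$, $\lambda$, $p$ and $T$ in this order so that the factor is at most $2+\e$.

Finally, distinct tasks are processed separately. So instead of sampling $\omega$, we try all outcomes, solve the resulting tasks recursively, and keep the cheapest result. This costs no more than the expectation. The recursion has depth $T$ and polynomial branching, so it runs in deterministic polynomial time.
\end{proof}

\section{Concluding remarks}
We obtained a deterministic approximation factor below 2 for digraphs of bounded width. For semicomplete multipartite digraphs, we also tied the achievable saving to that of {\sc Vertex Cover}.

\paragraph{Remark.} The exponent $1+\kappa$ in Theorem~\ref{thm:transfer} comes only from the factor $\varphi^\kappa$ in Theorem~\ref{thm:acyclic}. A constant fraction there would give factor $2-\Omega(\Gamma)$. We have not proved this.

\paragraph{Open question.} Is there a polynomial-time 2-approximation for every fixed independence number? Theorem~\ref{thm:alpha} falls short of this by $\e$. The method of Section~\ref{sec:main} does not close the gap, because on this class the nodes with $y_v\ge1/2+\e$ may span large private matchings.

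\end{document}
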